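\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\Os}{\mathcal{O}^{\mathrm{sep}}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{The wild McKay correspondence and Galois twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

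\begin{abstract}
We give a short proof of Yasuda's wild McKay correspondence for stringy
point counts, in its full generality. We integrate directly on the Galois
twists of the generic fiber, and the correspondence reduces to the fact that
a free orbit of a finite group $G$ has $\sharp G$ points. This also gives an
intrinsic construction of Yasuda's measures.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the proof of the wild McKay
correspondence for stringy point counts, a theorem of Yasuda \cite{Y17}. It
compares a variety acted on by a finite group with its quotient. The word
``wild'' indicates that the residue characteristic may divide the order of
the group.

In characteristic zero, the McKay correspondence for stringy invariants is
due to Batyrev \cite{Ba} and Denef--Loeser \cite{DL}. Yasuda conjectured a
wild version for non-linear actions in \cite{Y16}, and proved it for point
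counts over any non-archimedean local field in \cite{Y17}. He later proved a
motivic version in equal characteristic \cite{Y24}. Both proofs rest on
\emph{untwisting}: one constructs a new integral model whose ordinary points
are the equivariant points of the given one, and changes variables along a
morphism from this model to the quotient.

Let $K$ be a non-archimedean local field, with ring of integers $\cO_K$ and
residue field $k$. A log pair $(X,D)$ over $\cO_K$ determines a measure
$\mu_{X,D}$ on $X(\cO_K)$. Its stringy point count $\sharp_\st(X,D)$ is the
total volume, suitably normalized. Now let a finite group $G$ act generically
freely on a log pair $(V,E)$. To every $G$-\'etale $K$-algebra $M$, Yasuda
attaches by untwisting a number $\sharp_\st^M(V,E)$, and he puts
\[
\sharp_\st^G(V,E)=\sum_M\sharp_\st^M(V,E),
\]
the sum being over isomorphism classes. Each of these invariants has a
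version along a subset of the special fiber. All the definitions are recalled
in the text. Put $X=V/G$, and let $D$ be the $\QQ$-divisor for which the
quotient morphism $\pi\colon(V,E)\to(X,D)$ is crepant.

\begin{thm}[{\cite[Theorems 1.1, 7.4 and 7.7]{Y17}}]\label{thm:main}
Let $C\subset V_k$ be a $G$-stable constructible subset and let
$\overline C=\pi(C)$. Then
\[
\sharp_\st(X,D)_{\overline C}=\sharp_\st^G(V,E)_C
\]
in $\RR_{\ge0}\cup\{\infty\}$. In particular,
$\sharp_\st(X,D)=\sharp_\st^G(V,E)$.
\end{thm}

Here $V$ is normal and quasi-projective, but may be singular. The field $K$
may have either characteristic, and the action may be wild and non-linear.

Our proof twists only the generic fiber and keeps the integral model $V$.
Let $\Gamma=\Gal(\Ks/K)$ and let $\Os$ be the valuation ring of $\Ks$. For a
continuous homomorphism $\rho\colon\Gamma\to G$, put
\[
S_\rho=\{v\in V(\Os)\mid\rho(\sigma)\sigma v=v\text{ for all }
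\sigma\in\Gamma\}.
\]
This is an open set of $K$-points of a twist of $V_K$. The log canonical
forms of $(V,E)$ need not be defined over $K$ on this twist. Their absolute
values still make sense, and they define a measure $\mu_\rho$ on $S_\rho$.

\begin{thm}\label{thm:measure}
As Borel measures on $X(\cO_K)$,
\[
\mu_{X,D}=\frac{1}{\sharp G}\sum_{\rho\in\Hom(\Gamma,G)}\pi_*\mu_\rho.
\]
\end{thm}

The reason is that a general point of $X(\cO_K)$ has $\sharp G$ geometric
preimages, and each of them lies in exactly one $S_\rho$. This is the count
that proves Burnside's lemma. Theorem \ref{thm:main} follows once we check
that $\mu_\rho$ is the measure used by Yasuda, which is a linear change of
coordinates. The argument is simpler than that of \cite{Y17} in the following
respects.
\begin{itemize}
\item Theorem \ref{thm:measure} needs no untwisting. The untwisted model
enters only because Theorem \ref{thm:main} is stated in terms of it, and we
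never map it to a quotient of $V$.
\item We sum over homomorphisms, so we never divide a set of points by the
automorphisms of $M$. The centralizer actions of \cite[Sections 5 and 6]{Y17},
with their equivariance lemmas and orbit bijections, are not needed.
\item The measure $\mu_\rho$ is defined on any $V$, with no linear embedding
and no reference to $X$. In \cite{Y17} the measure for non-affine $V$ is glued
with the help of the affine case of the theorem, and
\cite[Remark 7.8]{Y17} asks for an intrinsic construction.
\end{itemize}
We use only textbook facts on finite quotients, Galois descent and
$K$-analytic manifolds, which are stated in Section \ref{sec:conv}. From
\cite{Y17} we take the definitions, but we assume none of its results.

The ingredients have precedents. Like \cite[Theorem 4.8 and
Proposition 5.4]{Y17}, we combine the Jacobian formula with the fact that a
general fiber of $\pi$ is a torsor. Distributing rational points among twists
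is the classical method of descent \cite{Sk}, and measures defined by gauge
forms go back to Weil \cite{We}. For $S_n$ permuting the roots of a
polynomial, our covering argument is Serre's \cite{Se78}. Averaging over
$\Hom(\Gamma,G)$ is Kedlaya's way of writing mass formulas \cite{Ke}.
Groechenig, Wyss and Ziegler compute $p$-adic volumes for smooth tame stacks
in \cite[Section 2]{GWZ20}, and in \cite[Section 3.2]{GWZ24} they use Galois
fixed loci to make manifolds of twisted points. Galois twists of a cover are
also used in \cite{GWY} to compute splitting densities. In equal
characteristic, an intrinsic motivic measure was constructed in \cite{Y24}
by means of Hom stacks. Our contribution is the observation that the
elementary measures $\mu_\rho$ give Yasuda's invariants for all wild and
singular pairs, and the proof that results from it.

Section \ref{sec:measures} contains two lemmas on $p$-adic measures.
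Section \ref{sec:pairs} defines the measure on a twist of a log pair, and
Section \ref{sec:actions} proves Theorem \ref{thm:measure}. We compare our
measures with Yasuda's in Section \ref{sec:compare} and deduce
Theorem \ref{thm:main} in Section \ref{sec:main}. Section \ref{sec:linear},
which is not needed for the proof, treats linear actions.

\section{Conventions and notation}\label{sec:conv}

\subsection{}
We write $q=\sharp k$. The absolute value on $\Ks$ is normalized so that a
uniformizer of $K$ has absolute value $q^{-1}$. The Haar measure on $K^d$
gives $\cO_K^d$ volume one. Homomorphisms from $\Gamma$ are always continuous.

As in \cite{Y17}, a \emph{variety} over $K$ or $\cO_K$ is a reduced, flat,
quasi-projective scheme of pure relative dimension that is smooth on a dense
open subset. The relative dimension is denoted by $d$.

\subsection{}\label{sub:integral}
Let $V$ be an $\cO_K$-variety. A point of $V(\Ks)$ is \emph{integral} if it
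lies in $V(\Os)$. Its \emph{center} is then the image in $V_k$ of the closed
point of $\Spec\Os$. We note three immediate facts.
\begin{enumerate}
\item[(a)] A unit on an open set $U\subset V$ has absolute value one at every
integral point centered in $U$.
\item[(b)] Under a finite morphism, a point is integral if and only if its
image is.
\item[(c)] For a finite subextension $L$ of $\Ks/K$, the integral $L$-points
with a given center form an open subset of $V(L)$.
\end{enumerate}

\subsection{}
The $K$-points of a smooth $K$-variety form a second countable $K$-analytic
manifold, and \'etale morphisms induce local isomorphisms. An analytic
isomorphism between open subsets of $K^d$ transforms the Haar measure by the
absolute value of its Jacobian determinant. See
\cite[Chapter 2 and Section 7.4]{Ig}.

\subsection{}
We use Galois descent in the following forms; see \cite[III.1]{Se97} and
\cite[Section 6.2]{BLR}. A quasi-projective $\Ks$-scheme with a continuous
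semilinear $\Gamma$-action comes from a quasi-projective $K$-scheme. A
$\Ks$-morphism between $K$-varieties that commutes with $\Gamma$ is defined
over $K$. A finite-dimensional $\Ks$-vector space with a continuous
semilinear $\Gamma$-action has a basis of fixed vectors.

\subsection{}
Let a finite group $G$ act on a normal $\cO_K$-variety $V$, from the left and
over $\cO_K$. We always assume that the action is \emph{generically free},
that is, free on a dense open subset. The quotient $X=V/G$ is a normal
$\cO_K$-variety. The morphism $\pi\colon V\to X$ is finite, its fibers are the
$G$-orbits, and it is an \'etale $G$-torsor over a smooth dense open subset
$X^\circ\subset X_K$. See \cite[Expos\'e V]{SGA}.

\begin{rem}
The hypothesis is called faithfulness in \cite{Y17}. For irreducible $V$ the
two conditions are the same. For reducible $V$, generic freeness is what the
proof there uses, and it is necessary. For example, let $q$ be odd and let the
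group of order two exchange two out of three copies of $\Spec\cO_K$, with
$E=0$. The two sides of Theorem \ref{thm:main} would then be $2$ and $3$.
\end{rem}

\section{$p$-adic measures}\label{sec:measures}

This section attaches a measure to a differential form whose coefficients lie
in $\Ks$, and describes its behavior under \'etale coverings.

\subsection{}
By the Jacobian formula, it makes sense to call a subset of a $K$-analytic
manifold \emph{null} if it has Haar measure zero in charts.

\begin{lem}\label{lem:null}
Let $Y$ be a smooth $K$-variety and let $Z\subset Y$ be a nowhere dense
closed subset. Then $Z(K)$ is null.
\end{lem}

\begin{proof}
The regular locus of a reduced scheme of finite type over a field is open and
dense. So $Z$ is a finite union of regular locally closed subschemes $Z'$,
each of positive codimension. At $z\in Z'(K)$, there is a regular system of
parameters $t_1,\dots,t_d$ of $\cO_{Y,z}$ with $t_1$ vanishing on $Z'$. Since
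$z$ is $K$-rational, the $t_i$ form a chart around $z$. In this chart $Z'(K)$
lies in the hyperplane $t_1=0$. Countably many such charts cover $Z'(K)$.
\end{proof}

By a \emph{form of weight $r\ge1$} on a variety we mean a rational section of
$(\Omega^d)^{\otimes r}$. Let $Y$ be a smooth $K$-variety and let $\omega$ be
a form of weight $r$ on $Y_{\Ks}$. In \'etale coordinates defined over $K$,
write
\[
\omega=f\cdot(dt_1\wedge\dots\wedge dt_d)^{\otimes r}.
\]
The function $f$ is a $\Ks$-linear combination of rational functions on $Y$.
By Lemma \ref{lem:null}, $|f|$ is defined and continuous outside a null subset
of $Y(K)$. By the Jacobian formula, the local measures
$|f|^{1/r}\,dt_1\cdots dt_d$ define a Borel measure on $Y(K)$, which we denote
by $|\omega|^{1/r}$. It does not change when $\omega$ is replaced by a tensor
power.

If $Y$ is not smooth, we take this measure on the smooth locus and extend it
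by zero. In all cases, the $K$-points outside a dense Zariski open subset
have measure zero.

\subsection{}
The next lemma is the change of variables formula that we need.

\begin{lem}\label{lem:cover}
Let $f_i\colon Y_i\to Y$ be a family of \'etale morphisms of smooth
$K$-varieties. Suppose that every point of $Y(K)$ has exactly $N<\infty$
preimages in $\bigsqcup_iY_i(K)$. Then, for a form $\eta$ of weight $r$ on $Y$
and a Borel set $A\subset Y(K)$,
\[
\sum_i\int_{f_i^{-1}(A)}|f_i^*\eta|^{1/r}=N\int_A|\eta|^{1/r}.
\]
\end{lem}

\begin{proof}
Each nonempty $f_i(Y_i(K))$ is open, so it meets a fixed countable dense
subset of $Y(K)$. As $N$ is finite, only countably many $Y_i(K)$ are nonempty.
We can therefore partition $\bigsqcup_iY_i(K)$ into countably many Borel sets
$B_j$, each contained in an open set on which $f=\bigsqcup_if_i$ is an open
embedding. The Jacobian formula gives
\[
\int_{B_j\cap f^{-1}(A)}|f^*\eta|^{1/r}=\int_{f(B_j)\cap A}|\eta|^{1/r}.
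\]
Now sum over $j$. Each point of $A$ lies in $f(B_j)$ for exactly $N$
indices $j$.
\end{proof}

\section{Log pairs and twists}\label{sec:pairs}

We recall log pairs, and observe that the usual construction of their measure
works on every twist of the generic fiber.

\subsection{}
A \emph{log pair} $(V,E)$ consists of a normal $\cO_K$-variety $V$ and a
$\QQ$-divisor $E$ such that $K_V+E$ is $\QQ$-Cartier. Here $K_V$ is the
canonical divisor over $\cO_K$. A form $\omega$ of weight $r$ is a
\emph{gauge form} on an open set $U\subset V$ if it generates
$\cO_V(r(K_V+E))$ there, that is, if $\divi(\omega)=-rE$ on $U$.

Gauge forms exist locally, and two of the same weight differ by a unit. A
generically \'etale morphism of log pairs is \emph{crepant} if gauge forms
pull back to gauge forms.

\subsection{}
A \emph{twist} of $V_K$ is a $K$-variety $Y$ together with an identification
$Y_{\Ks}=V_{\Ks}$. Put
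\[
S(Y)=Y(K)\cap V(\Os).
\]
The identification is defined over a finite extension of $K$. So, by
\ref{sub:integral}(c), the points of $S(Y)$ centered in any given subset of
$V$ form an open subset of $Y(K)$.

\begin{defn}\label{def:measure}
The \emph{measure of $(V,E)$ on $S(Y)$} is the Borel measure with the
following property. If $\omega$ is a gauge form of weight $r$ on $U$, viewed
as a form on $Y_{\Ks}$, then the measure equals $|\omega|^{1/r}$ on the set of
points centered in $U$.
\end{defn}

These prescriptions agree on overlaps. Indeed, after taking tensor powers two
gauge forms differ by a unit, and \ref{sub:integral}(a) applies.

For the trivial twist $Y=V_K$ we obtain the measure $\mu_{V,E}$ on $V(\cO_K)$
of \cite[Definition 4.7]{Y17}. The \emph{stringy point count} along
$C\subset V_k$ is
\[
\sharp_\st(V,E)_C=q^d\,\mu_{V,E}(V(\cO_K)_C).
\]
Here and below, a subscript $C$ on a set of integral points selects those
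centered in $C$. It is omitted when $C=V_k$.

\section{Group actions}\label{sec:actions}

This section proves Theorem \ref{thm:measure}. From here on, $(V,E)$ is a log
pair with a generically free $G$-action that preserves $E$, and
$\pi\colon V\to X$ is the quotient morphism.

\subsection{}
For completeness, we first construct the divisor $D$ that appears in the
statements.

\begin{lem}\label{lem:D}
There is a unique log pair $(X,D)$ for which $\pi$ is crepant.
\end{lem}

\begin{proof}
Fix $r$ such that $r(K_V+E)$ is Cartier. Invertible modules over semilocal
rings are free, so $X$ is covered by open sets $U$ such that $\pi^{-1}(U)$
carries a gauge form $\omega$ of weight $r$. The gauge form
$\bigotimes_{g\in G}g^*\omega$ is invariant. Since $\pi$ is generically a
torsor, it equals $\pi^*\eta_U$ for a form $\eta_U$ on $X$. A rational function
on $X$ is a unit wherever its pull-back is one. Hence the divisors
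$-\divi(\eta_U)/(r\cdot\sharp G)$ on the sets $U$ glue to a divisor $D$ as
required, and there is no other choice.
\end{proof}

\subsection{}
Let $\rho\in\Hom(\Gamma,G)$. The actions of $G$ and $\Gamma$ on $V_{\Ks}$
commute, so $\sigma\mapsto\rho(\sigma)\sigma$ is again a semilinear action. By
descent it defines a twist $V_\rho$ of $V_K$, with
\[
V_\rho(K)=\{v\in V(\Ks)\mid\rho(\sigma)\sigma v=v\text{ for all }
\sigma\in\Gamma\}.
\]
Thus $S(V_\rho)$ is the set $S_\rho$ of the introduction. We define
$\mu_\rho$ to be the measure of $(V,E)$ on it.

\begin{proof}[Proof of Theorem \ref{thm:measure}]
Since $\pi$ is $G$-invariant, it descends to a $K$-morphism $V_\rho\to X_K$
for every $\rho$. These morphisms are \'etale over $X^\circ$, as one sees
over $\Ks$.

Let $x\in X^\circ(K)$. Its fiber in $V(\Ks)$ is a free $G$-orbit that is stable
under $\Gamma$. So, for $v$ in this fiber and $\sigma\in\Gamma$, there is a
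unique $\rho(\sigma)\in G$ with $\rho(\sigma)\sigma v=v$. The map $\rho$ is a
homomorphism, because
\[
\rho(\sigma)\rho(\tau)\,\sigma\tau v
=\rho(\sigma)\sigma\bigl(\rho(\tau)\tau v\bigr)=v.
\]
It is continuous, because its kernel is the stabilizer of $v$ in $\Gamma$.
Thus $v$ lies in $V_\rho(K)$ for exactly one $\rho$, and $x$ has exactly
$\sharp G$ preimages in $\bigsqcup_\rho V_\rho(K)$.

Both measures in the theorem vanish outside $X^\circ(K)$, by
Lemma \ref{lem:null}. It therefore suffices to compare them on a Borel set
$A\subset X^\circ(K)\cap U(\cO_K)$, where $U\subset X$ carries a gauge form
$\eta$, say of weight $r$. By \ref{sub:integral}(b), all points above $A$ are
integral. They are centered in $\pi^{-1}(U)$, where $\pi^*\eta$ is a gauge
form. Lemma \ref{lem:cover}, applied over $X^\circ$, gives
\[
\sum_\rho(\pi_*\mu_\rho)(A)
=\sum_\rho\int_{V_\rho(K)\cap\pi^{-1}(A)}|\pi^*\eta|^{1/r}
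=\sharp G\int_A|\eta|^{1/r}
=\sharp G\cdot\mu_{X,D}(A).\qedhere
\]
\end{proof}

\section{Comparison with untwisting}\label{sec:compare}

We now recall how $\sharp_\st^M(V,E)_C$ is defined in \cite{Y17} for affine
$V$, and identify the measure in that definition with $\mu_\rho$. The
quotient $X$ plays no role here.

\subsection{}\label{sub:torsor}
A \emph{$G$-\'etale $K$-algebra} is a $K$-algebra $M$ with a $G$-action that
makes $\Spec M$ a $G$-torsor over $K$. We write $\cO_M$ for its ring of
integers and $\Aut^G(M/K)$ for its group of equivariant automorphisms.

A point $e\in(\Spec M)(\Ks)$ determines a homomorphism $\rho$ by
$\rho(\sigma)\sigma e=e$, and we say that $\rho$ \emph{belongs to} $M$. By
Galois theory, this is a bijection from isomorphism classes of pairs $(M,e)$
to $\Hom(\Gamma,G)$. The group $\Aut^G(M/K)$ permutes the $\sharp G$ choices
of $e$ freely. Hence exactly $\sharp G/\sharp\Aut^G(M/K)$ homomorphisms belong
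to $M$. They form a conjugacy class, so $\sharp\Aut^G(M/K)$ is the number
written $\sharp C_G(H)$ in \cite{Y17}, where $H=\rho(\Gamma)$.

Fix $M$, $e$ and $\rho$. Let $V(\cO_M)^G$ be the set of equivariant
$\cO_K$-morphisms $\Spec\cO_M\to V$. For $v\in V(\Ks)$, the map $ge\mapsto gv$
commutes with $\Gamma$ exactly when $v\in V_\rho(K)$, and its values are
integral exactly when $v$ is. So evaluation at $e$ gives an identification
\begin{equation}\label{eq:eval}
V(\cO_M)^G=S_\rho.
\end{equation}

\subsection{}\label{sub:matrix}
Let $G$ act linearly on $\bA^n=\bA^n_{\cO_K}$. The \emph{tuning module} is
$\Xi_M=\bA^n(\cO_M)^G$. Let $L$ be the fixed field of $\ker\rho$. By descent
for vector spaces, $(\bA^n)_\rho(K)$ is the $K$-span of a basis of $L^n$. By
\eqref{eq:eval}, $\Xi_M$ is the intersection of this span with $\cO_L^n$, so
it is a free $\cO_K$-module of rank $n$.

Choose a basis $\phi_1,\dots,\phi_n$ of $\Xi_M$, and let $P$ be the matrix with
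columns $\phi_j(e)$. Then $P$ is invertible over $L$, and
$\rho(\sigma)\sigma(Py)=P\sigma(y)$ for $y\in(\Ks)^n$. Hence $P$ is a
$K$-isomorphism
\begin{equation}\label{eq:P}
P\colon\bA^n_K\xrightarrow{\ \sim\ }(\bA^n)_\rho
\qquad\text{with}\qquad P(\cO_K^n)=S\bigl((\bA^n)_\rho\bigr).
\end{equation}

\subsection{}
Suppose that $V$ is affine, and is embedded equivariantly as a closed
subscheme of such an $\bA^n$. Consider the morphisms
\[
u,\theta\colon\Spec\cO_M\times\bA^n\to\bA^n,\qquad
u(s,y)=\sum_jy_j\phi_j(s),\quad\theta(s,y)=y.
\]
Let $G$ act on the source through its first factor. Then $u$ is equivariant
and $\theta$ is the quotient morphism.

Give $u^{-1}(V)$ and $W_0=\theta(u^{-1}(V))$ their reduced structures. These
are the schemes $V^{\langle M\rangle}$ and $V^{|M|}$ of
\cite[Section 6.4]{Y17}. They are described there as preimages of the image of
$V$ in $\bA^n/G$, which is the same because $V$ is $G$-stable. Let $Z$ and
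$W=Z/G$ be their normalizations. We discard any components lying in the
special fiber, as they have no integral points. Pulling back gauge forms and
then applying Lemma \ref{lem:D} gives crepant morphisms
\[
(V,E)\xleftarrow{\ u\ }(Z,E_Z)\xrightarrow{\ \theta\ }(W,E_W).
\]
For a $G$-stable constructible set $C\subset V_k$, put
$C_W=\theta(u^{-1}(C))\subset W_k$. Yasuda's definition
\cite[Definition 7.3]{Y17} is
\begin{equation}\label{eq:def}
\sharp_\st^M(V,E)_C=\frac{\sharp_\st(W,E_W)_{C_W}}{\sharp\Aut^G(M/K)}.
\end{equation}

\begin{prop}\label{prop:compare}
The map $y\mapsto u(e,y)=Py$ is a bijection $W(\cO_K)\to S_\rho$. It takes
$W(\cO_K)_{C_W}$ to $(S_\rho)_C$ and $\mu_{W,E_W}$ to $\mu_\rho$.
\end{prop}

\begin{proof}
We have $u(ge,y)=gPy$. So a geometric point $y$ of $\bA^n_K$ lies in $W_0$ if
and only if $Py$ lies in $V$. Hence \eqref{eq:P} restricts to an isomorphism
$(W_0)_K\cong V_\rho$ of reduced closed subschemes, which takes $W_0(\cO_K)$
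onto $S_\rho$. The twist $V_\rho$ is normal, since $V_K$ is. Normalization
therefore changes neither the generic fiber of $W_0$ nor, being finite, its
$\cO_K$-points. This proves the first assertion, and shows that
$Z_K=\Spec M\times W_K$.

For $y\in W(\cO_K)$, the point $z=(e,y)$ of $Z$ is integral by
\ref{sub:integral}(b). It satisfies $\theta(z)=y$ and $u(z)=Py$. The set
$u^{-1}(C)$ is $G$-stable, so it equals $\theta^{-1}(C_W)$. Looking at the
center of $z$, we see that $y$ is centered in $C_W$ if and only if $Py$ is
centered in $C$.

Finally, take gauge forms $\omega$ on $U\subset V$ and $\omega'$ on
$U'\subset W$, of the same weight. By crepancy,
$\theta^*\omega'=h\cdot u^*\omega$ for a unit $h$ on
$u^{-1}(U)\cap\theta^{-1}(U')$. On the sheet $\{e\}\times W_{\Ks}$ of $Z_{\Ks}$
this reads
\[
\omega'=h(e,\cdot)\cdot P^*\omega.
\]
If $y$ is centered in $U'$ and $Py$ is centered in $U$, then $|h(e,y)|=1$ by
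\ref{sub:integral}(a). So the two measures correspond on the set of such $y$.
These sets are open, and they cover $W(\cO_K)$ as $U$ and $U'$ vary.
\end{proof}

\section{Main result}\label{sec:main}

It remains to pass to quasi-projective $V$ and to group the homomorphisms
$\rho$ by the algebra to which they belong.

\subsection{}
For general $V$, the definition in \cite[Section 7.3]{Y17} is as follows. One
covers $V$ by $G$-stable affine open sets $V_i$, and forms the pair
$(W_i,E_{W_i})$ for each of them. One transports its measure to
$V_i(\cO_M)^G$ by $y\mapsto u(\cdot,y)$, and glues these measures to a measure
$\mu^M_{V,E}$ on $V(\cO_M)^G$. The contribution $\sharp_\st^M(V,E)_C$ of $M$ is
then $q^d\mu^M_{V,E}(V(\cO_M)^G_C)/\sharp\Aut^G(M/K)$.

Under \eqref{eq:eval}, Proposition \ref{prop:compare} says that each of the
transported measures is a restriction of $\mu_\rho$. So they do glue, and
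$\mu^M_{V,E}=\mu_\rho$ for all choices of cover and embeddings. Both this
definition and \eqref{eq:def} therefore give
\begin{equation}\label{eq:count}
\sharp_\st^M(V,E)_C=\frac{q^d\,\mu_\rho((S_\rho)_C)}{\sharp\Aut^G(M/K)}
\qquad\text{for every $\rho$ belonging to $M$.}
\end{equation}

\subsection{}
We can now conclude.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $C$ is $G$-stable, $\pi^{-1}(\overline C)=C$. Evaluating
Theorem \ref{thm:measure} on $X(\cO_K)_{\overline C}$, we get
\[
\sharp_\st(X,D)_{\overline C}
=\sum_{\rho\in\Hom(\Gamma,G)}\frac{q^d\,\mu_\rho((S_\rho)_C)}{\sharp G}.
\]
Exactly $\sharp G/\sharp\Aut^G(M/K)$ homomorphisms belong to a given $M$. By
\eqref{eq:count}, their terms add up to $\sharp_\st^M(V,E)_C$. All terms are
non-negative, so the sum equals
$\sum_M\sharp_\st^M(V,E)_C=\sharp_\st^G(V,E)_C$, whether or not it is finite.
\end{proof}

\section{Linear actions and a mass formula}\label{sec:linear}

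We end with two computations of $\mu_\rho$ for $V=\bA^n$ with a linear action.
In both, \eqref{eq:P} serves as a global chart.

\subsection{}
The weight of $M$ used in \cite{WY,Y17} is
\[
\bv_V(M)=\frac{1}{\sharp G}\,
\length_{\cO_K}\bigl(\cO_M^n/\cO_M\Xi_M\bigr).
\]
The formula of \cite[Proposition 8.5]{Y17} for $\sharp^M_\st(V,0)$ becomes the
computation of a determinant.

\begin{prop}
We have $\sharp_\st^M(V,0)=q^{n-\bv_V(M)}/\sharp\Aut^G(M/K)$.
\end{prop}

\begin{proof}
The gauge form $dx_1\wedge\dots\wedge dx_n$ pulls back under $P$ to
$\det P\cdot dy_1\wedge\dots\wedge dy_n$. So $\mu_\rho(S_\rho)=|\det P|$. The
module $\cO_M^n/\cO_M\Xi_M$ is a product of $\sharp G/[L:K]$ copies of
$\cO_L^n/P\cO_L^n$, and each copy has $|\det P|^{-[L:K]}$ elements. Hence
$|\det P|=q^{-\bv_V(M)}$. Now apply \eqref{eq:count}.
\end{proof}

\subsection{}
Theorem \ref{thm:measure} may be evaluated on any Borel set. As an
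illustration, we recover Serre's mass formula, by what is in substance his
own argument \cite{Se78}.

Let the symmetric group permute the coordinates of $V$, and let
$E=-\sum_{i<j}\{x_i=x_j\}$. Then $X=\bA^n$ is the space of monic polynomials of
degree $n$. We have $D=0$, since the Jacobian of $\pi$ is
$\pm\prod_{i<j}(x_i-x_j)$. Each $\rho$ corresponds to an \'etale $K$-algebra
$F$ of degree $n$ with a numbering of its homomorphisms to $\Ks$, and a given
$F$ arises from $n!/\sharp\Aut(F/K)$ choices of $\rho$. The numbering
identifies $S_\rho$ with $\cO_F$, and $\pi$ with the characteristic polynomial.
Moreover $|\det P|=q^{-d_F/2}$, where $d_F$ is the discriminant exponent of $F$.

The Eisenstein polynomials have volume $q^{-n}(1-q^{-1})$. Their preimage in
$\cO_F$ is empty unless $F$ is a totally ramified field extension. In that case
it is the set of uniformizers, which makes up the fraction $q^{-1}(1-q^{-1})$
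of $\cO_F$. A uniformizer generates $\cO_F$ as an $\cO_K$-algebra, so the
Jacobian has absolute value $q^{-d_F/2}$ there. Theorem \ref{thm:measure},
divided by $q^{-1}(1-q^{-1})$, now reads
\[
q^{1-n}=\sum_F\frac{q^{-d_F}}{\sharp\Aut(F/K)},
\]
where $F$ runs over the isomorphism classes of totally ramified separable
extensions of $K$ of degree $n$.

\end{document}
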